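# The positronium in lattice quantum electrodynamics at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum electrodynamics on a three-dimensional periodic lattice, with massless quantized photons and two flavours of Wilson fermions of equal bare mass $m>0$. The Dirac sea is treated exactly, without any mean-field approximation.

We prove that for every value of the fine structure constant $\alpha>0$, an electron of one flavour binds to a positron of the other. The energy of the pair lies below twice the physical mass of the electron, by an amount that does not depend on the volume. For bounded $\alpha$ and any $\eta>0$, this amount is at least $c\,\alpha^{2+\eta}$. The lowest level contains a para-positronium state.

## 1 Introduction and main results

### 1.1 The Dirac operator

We set $\hbar=c=1$. The ultraviolet cut-off is a cubic lattice, whose spacing is our unit of length. Let $\mathbb T=(\mathbb Z/L\mathbb Z)^3$ with $L\ge3$. We write $|x-y|$ for the graph distance, $\nabla_j$ for the forward differences and $-\Delta=\nabla^*\nabla$.

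The one-electron space is $\mathfrak h=\ell^2(\mathbb T,\mathbb C^4)$, and $1_x$ is the projection onto the site $x$. The Dirac matrices are
$$
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},
$$
where the $\sigma_j$ are the Pauli matrices. We put $P_\pm=\frac12(1\pm\beta)$.

A vector potential $A:\mathbb T\to\mathbb R^3$ defines unitary shifts $(S_jf)(x)=e^{-i\sqrt{4\pi\alpha}A_j(x)}f(x+e_j)$. The Wilson–Dirac operator with bare mass $m>0$ is
$$
D_A=(m+3)\beta+\frac12\sum_{j=1}^3\Big[(-i\alpha_j-\beta)S_j+(i\alpha_j-\beta)S_j^*\Big].
$$
It is self-adjoint and traceless. For every $A$,
$$
\|D_A\|\le m+9,\qquad \beta D_A+D_A\beta\ge 2m. \tag{1}
$$

### 1.2 The positronium

In Schrödinger theory, an electron and a positron bind with energy $\alpha^2m/4$. In quantum electrodynamics (QED), each particle is dressed by photons and by virtual pairs, and the Dirac sea screens their attraction. The question is whether the pair still has less energy than two dressed particles.

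The Bogoliubov–Dirac–Fock (BDF) model [CI, HLSo] keeps the sea, but drops the photons and makes a Hartree–Fock approximation. In this model Sok constructed the ortho-positronium [So1], the para-positronium and the dipositronium [So2]. They are critical points of the energy, obtained for small $\alpha$ and small $\alpha\log\Lambda$, where $\Lambda$ is the cut-off.

In non-relativistic QED, atoms bind for all $\alpha$ [GLL, LL], but there is no Dirac sea. For cut-off Hamiltonians containing both the sea and the photons, a ground state exists at small coupling [BDG], and at all couplings if the interaction is localized in space [Ta]. The vacuum energy density of Coulomb-gauge lattice QED is estimated in [ZV]. Bound states of lattice gauge theories have been constructed by convergent expansions, for small hopping parameter and strong coupling; see for instance [FO].

The closest results valid at all couplings are the mass inequalities of Weingarten, Witten, and Vafa and Witten [We, Wi, VW], reviewed in [NL]. Their Hamiltonian counterparts, based on Lieb's spin reflection positivity [Li], were found by Tian [Ti]. These methods show that the pair is *not heavier* than its two constituents. They give no binding energy uniform in the volume. Indeed they apply equally to a weak on-site interaction, which is not expected to bind in three dimensions.

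We prove that such a binding energy exists in QED. To our knowledge, this is the first proof of electron–positron binding at arbitrary coupling in a three-dimensional model with a dynamical Dirac sea and massless photons.

With a single flavour the positronium annihilates, and no conserved charge separates it from the vacuum. We therefore take two flavours of equal mass, and pair an electron of the first with a positron of the second.

### 1.3 The Hamiltonian

Let $\mathcal F$ be the fermionic Fock space over $\mathfrak h$, with creation and annihilation operators $a^*(f)$ and $a(f)$. Second quantization is written $\Gamma$ and $d\Gamma$. We set
$$
n(x)=d\Gamma(1_x),\qquad \rho(x)=n(x)-2,\qquad \rho(\varphi)=\sum_x\varphi(x)\rho(x).
$$
Let $\Pi_q$ be the projection onto the subspace $\mathcal F_q$ where $\sum_x\rho(x)=q$. The bare sea $\Omega\in\mathcal F_0$ is the Slater determinant that fills $\operatorname{Ran}P_-$.

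We work in Coulomb gauge. Let $\mathcal A$ be the space of vector potentials with zero divergence and zero mean. The photon Hamiltonian is the harmonic oscillator
$$
H_{\rm ph}=\tfrac12\big(-\Delta_{\mathcal A}+\|\operatorname{curl}A\|^2\big)+\text{const}\quad\text{on }L^2(\mathcal A),
$$
with ground state $\Phi>0$. The Coulomb potential $V$ equals $4\pi\alpha(-\Delta)^{-1}$ on functions of zero mean and vanishes on constants. As usual on a torus, this amounts to a uniform neutralizing background.

The Hilbert space is $\mathcal H=L^2(\mathcal A)\otimes\mathcal F\otimes\mathcal F$. Writing $\rho_1,\rho_2$ for the charge densities of the two flavours, we define
$$
H=H_{\rm ph}+d\Gamma(D_A)\otimes1+1\otimes d\Gamma(D_A)+\tfrac12\big\langle\rho_1+\rho_2,\,V(\rho_1+\rho_2)\big\rangle. \tag{2}
$$
This operator has compact resolvent. It leaves invariant each sector $\mathcal H_{q_1,q_2}=L^2(\mathcal A)\otimes\mathcal F_{q_1}\otimes\mathcal F_{q_2}$.

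**Remark 1.** Everything below also holds for $\mathcal A=\{0\}$. This gives a lattice version of the many-body no-photon Hamiltonian from which the BDF model is derived.

### 1.4 Symmetries

As in [So2], an important role is played by the matrix
$$
\mathrm I_{\rm s}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
It anticommutes with $\beta$ and the $\alpha_j$, hence with $D_A$. Let $\Theta$ be the antiunitary operator on $\mathcal F$ defined by $\Theta a^*(f)\Theta^{-1}=a(\mathrm I_{\rm s}f)$ and $\Theta\Omega=\Omega$. Then
$$
\Theta\, d\Gamma(D_A)\,\Theta^{-1}=d\Gamma(D_A),\qquad \Theta\rho(x)\Theta^{-1}=-\rho(x),\qquad \Theta\Pi_q\Theta^{-1}=\Pi_{-q}. \tag{3}
$$
The Hamiltonian commutes with $\Theta\otimes\Theta$, applied pointwise in $A$. It also commutes with the exchange of the two flavours.

### 1.5 Masses and binding

Let $E(q_1,q_2)$ be the lowest eigenvalue of $H$ in $\mathcal H_{q_1,q_2}$, with the value $+\infty$ if this sector is trivial. We choose the constant in $H_{\rm ph}$ so that $E(0,0)=0$. All energies are thus measured from the interacting vacuum.

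**Definition 1.** The physical masses of the electron and of the positronium are
$$
m_{\rm e}=E(1,0),\qquad m_{\rm Ps}=E(1,-1).
$$

By the symmetries above, $E(\pm1,0)=E(0,\pm1)=m_{\rm e}$.

**Theorem 1.** *Let $m$, $\alpha_0$ and $\eta$ be arbitrary positive numbers. There exist $c,C>0$, depending only on them, such that for all $0<\alpha\le\alpha_0$ and all $L\ge C\alpha^{-1-\eta}$ we have $m_{\rm e}\le C$ and*
$$
2m\ \le\ m_{\rm Ps}\ \le\ 2m_{\rm e}-c\,\alpha^{2+\eta}. \tag{4}
$$
*More generally, for every decomposition $(1,-1)=\mathbf q_1+\dots+\mathbf q_k$ into $k\ge2$ non-zero elements of $\mathbb Z^2$,*
$$
m_{\rm Ps}\ \le\ E(\mathbf q_1)+\dots+E(\mathbf q_k)-c\,\alpha^{2+\eta}. \tag{5}
$$

Since $\alpha_0$ is arbitrary, the theorem covers every coupling. The inequalities (5) are the analogues of the binding inequalities of [HLSe], and they exclude every break-up of the pair. Bohr's formula suggests that the power of $\alpha$ is optimal up to $\eta$.

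To identify the bound state, let $(f_k)$ be an orthonormal basis of $\operatorname{Ran}P_+$ and put
$$
\Xi=\sum_k a^*(f_k)\Omega\otimes a(\mathrm I_{\rm s}f_k)\Omega\ \in\mathcal F_1\otimes\mathcal F_{-1}.
$$
The matrix $\mathrm I_{\rm s}$ commutes with spin rotations and anticommutes with $\beta$. So, relative to $\Omega\otimes\Omega$, the vector $\Xi$ has zero momentum, is invariant under cubic rotations, and has odd parity. These are the quantum numbers of the para-positronium.

**Proposition 1.** *For all $m,\alpha,L$, the vector $\Phi\otimes\Xi$ has a non-zero projection onto the lowest eigenspace of $H$ in $\mathcal H_{1,-1}$. The same holds for $\Phi\otimes\Omega\otimes\Omega$ in $\mathcal H_{0,0}$.*

Proposition 1 and the first inequality in (4) are Hamiltonian forms of results of [We] and [VW]. The new statement is the strict upper bound, uniform in $L$.

**Remark 2.** The lattice spacing is fixed, and $c$ depends on $m$. We do not treat the continuum limit or unequal masses. We also do not construct an infinite-volume Hilbert space: the theorem is a uniform estimate, which passes to any limit of the masses as $L\to\infty$.

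**Notation.** From now on $0<\alpha\le\alpha_0$. The constants $C,c$ depend only on $m$, $\alpha_0$ and the auxiliary exponents $\eta,\varepsilon,p$. Constants written $C_L$ may also depend on $L$. None of them depends on the time $T$ or on the paths introduced below. We write
$$
M=\tfrac12m_{\rm Ps},\qquad \tau(x)=\rho_1(x)-\rho_2(x),\qquad \tau(\varphi)=\sum_x\varphi(x)\tau(x).
$$
We call $\tau$ the *flavour density*. It satisfies $\|\tau(x)\|\le4$, and $\sum_x\tau(x)=1$ on $\mathcal H_{1,0}$.

## 2 Description of the model

### 2.1 The path integral

Fix $T>0$. The kernel of $e^{-tH_{\rm ph}}$ is positive, and defines a positive measure on continuous paths $(A_t)_{0\le t\le T}$ in $\mathcal A$. Let $\theta_t$ be an independent Brownian motion in the space of real functions on $\mathbb T$ of zero mean, with $\theta_0=0$ and covariance $tV$. We write $\mu$ for the product measure.

A *random operator* is a bounded measurable function $B$ of the path, with values in the operators on a finite-dimensional Hilbert space $\mathcal K$. Its average $\mathbb E[B]$ is the operator on $L^2(\mathcal A;\mathcal K)$ given by
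$$
\langle Y,\mathbb E[B]X\rangle=\int\langle Y(A_T),B\,X(A_0)\rangle\,d\mu .
$$
If $w$ is a random scalar, the positivity of $\mu$ gives
$$
\|B\|\le w\ \text{ for all paths}\quad\Longrightarrow\quad\|\mathbb E[B]\|\le\|\mathbb E[w]\|. \tag{6}
$$

For a real function $\varphi$ on $\mathbb T$, let $v(t,s)$ be the propagator of the equation $\xi'=-h(t)\xi$ in $\mathfrak h$, where
$$
h(t)=e^{i\theta_t}D_{A_t}e^{-i\theta_t}+\varphi .
$$
We define
$$
u^\varphi(t,s)=e^{-i\theta_t}v(t,s)e^{i\theta_s},\qquad U^\varphi(t,s)=e^{2(t-s)\sum_x\varphi(x)}\,\Gamma\big(u^\varphi(t,s)\big),
$$
and $U^\varphi=U^\varphi(T,0)$. The superscript is omitted when $\varphi=0$.

**Lemma 1 (Feynman–Kac formula).** *For real functions $\varphi_1,\varphi_2,\nu$, let*
$$
H'=H+\rho_1(\varphi_1)+\rho_2(\varphi_2)+\langle\rho_1+\rho_2,V\nu\rangle+\tfrac12\langle\nu,V\nu\rangle .
$$
*Then*
$$
e^{-TH'}=\mathbb E\big[e^{-i\langle\nu,\theta_T\rangle}\,U^{\varphi_1}\otimes U^{\varphi_2}\big].
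$$
*The formula remains true when fixed operators on $\mathcal F\otimes\mathcal F$ are inserted on both sides at intermediate times. Moreover $\Theta U^\varphi(t,s)\Theta^{-1}=U^{-\varphi}(t,s)$.*

*Proof.* The Dyson series of $U^\varphi$ alternates factors $d\Gamma(D_{A_t})+\rho(\varphi)$ with phases $e^{-i\rho(\theta_t-\theta_{t'})}$. With (3), this gives the last assertion.

The increments of $\theta$ are independent. With $\varrho=\rho_1+\rho_2+\nu$, the mean of $e^{-i\langle\varrho,\theta_t-\theta_{t'}\rangle}$ is $e^{-(t-t')\langle\varrho,V\varrho\rangle/2}$. Averaging term by term therefore gives the Dyson series of $e^{-TH'}$ around $H_{\rm ph}+\frac12\langle\varrho,V\varrho\rangle$. All the series converge in norm, since the perturbation is bounded. Insertions do not affect the argument. ∎

### 2.2 A seminorm on random operators

Let $\|\cdot\|_p$ denote the Schatten norms. For a random operator $B$ on $\mathcal F$ we set
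$$
N(B)^2=\sup_{X,Y}\int\big\|Y(A_T)^*B\,X(A_0)\big\|_2^2\,d\mu .
$$
The supremum is over operator-valued functions $X,Y$ on $\mathcal A$ with $\int\|X\|_4^4\,dA\le1$ and $\int\|Y\|_4^4\,dA\le1$.

**Lemma 2.** *$N$ is a seminorm with the following properties.*

1. *If $\zeta$ is a random scalar and $b,b'$ are fixed operators, then $N(\zeta\,bBb')\le\sup|\zeta|\,\|b\|\,\|b'\|\,N(B)$.*
2. *$N(B)^2=\|\mathbb E[B\otimes\Theta B\Theta^{-1}]\|$.*
3. *$\|\mathbb E[B\otimes B']\|\le N(B)\,N(B')$.*

This is the norm of Pisier's operator Hilbert space [Pi], and the third point is Haagerup's Cauchy–Schwarz inequality [Ha]. A proof is given in Section 4.

Put $M_q=\frac12E(q,-q)$, so that $M_0=0$ and $M_{-q}=M_q$, with $M_1=M$. Lemmas 1 and 2 give
$$
N(U\Pi_q)=e^{-TM_q},\qquad E(q_1,q_2)\ge M_{q_1}+M_{q_2}. \tag{7}
$$
In particular $m_{\rm e}\ge M$.

### 2.3 The propagator in a background field

In this subsection the path is fixed and $\|\varphi\|_\infty\le m/4$. We drop the superscript $\varphi$.

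**Lemma 3.** *The subspaces $u(t,T)\operatorname{Ran}P_+$ and $u(t,0)\operatorname{Ran}P_-$ are complementary. Let $\mathcal P(t)$ be the projection onto the first along the second, and let*
$$
G^+(t,s)=u(t,s)\mathcal P(s)\quad(t\ge s),\qquad G^-(t,s)=u(t,s)(1-\mathcal P(s))\quad(t\le s).
$$
*There are $\kappa\in(0,1]$ and $C$, depending only on $m$, such that*
$$
\|1_xG^\pm(t,s)1_y\|\le Ce^{-\kappa(|t-s|+|x-y|)}. \tag{8}
$$
*If $\varphi=0$, then $\|G^+(T,0)\|\le e^{-mT}$.*

This is a Vafa–Witten bound [VW]. It is proved in Section 4. Note that $u(t,s)\mathcal P(s)=\mathcal P(t)u(t,s)$.

We now describe the form of Wick's theorem that we use. The fields at time $t$ are
$$
a_t^*(f)=U(0,t)a^*(f)U(t,0)=a^*(u(0,t)f),\qquad a_t(f)=U(0,t)a(f)U(t,0)=a(u(t,0)^*f).
$$
With $\mathcal P=\mathcal P(0)$, we split each field into an *outgoing* and an *incoming* part, in this order:
$$
a^*(g)=a^*(\mathcal Pg)+a^*((1-\mathcal P)g),\qquad a(g)=a((1-\mathcal P^*)g)+a(\mathcal P^*g).
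$$
Outgoing parts anticommute with each other, and so do incoming parts. Normal ordering, written $:\ :$, places the outgoing parts on the left.

Wick's theorem is then an operator identity: a product of fields is the sum, over all sets of contractions, of the remaining normal-ordered products. For $t\ge s$, the contractions are
$$
a_t(f)a_s^*(g)\mapsto\langle f,G^+(t,s)g\rangle,\qquad a_t^*(f)a_s(g)\mapsto\langle g,G^-(s,t)f\rangle .
$$
Moving the outgoing parts through $U$, we find
$$
\begin{aligned}
U\,a_t^*(f)^{\rm out}&=a^*(G^+(T,t)f)\,U, & a_t^*(f)^{\rm in}&=a^*(G^-(0,t)f),\\
U\,a_t(f)^{\rm out}&=a(G^-(t,T)^*f)\,U, & a_t(f)^{\rm in}&=a(G^+(t,0)^*f).
\end{aligned} \tag{9}
$$
In (9), the vectors built from $G^+$ lie in $\operatorname{Ran}P_+$, and those built from $G^-$ lie in $\operatorname{Ran}P_-$. Hence only complete contractions contribute to $\langle\Omega,U(\cdots)\Omega\rangle$.

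**Lemma 4.** *Let $Z=\langle\Omega,U\Omega\rangle$ and $w=|Z|\,\|G^+(T,0)\|_2$. Then $Z\ne0$, and*
$$
\|U\|\le C_L|Z|,\qquad \|U\Pi_q\|\le C_L\,w\quad\text{for }q\ge1 .
$$

*Proof.* Use the basis of $\mathcal F$ obtained by creating particles and holes in $\Omega$. Each matrix element of $U$ equals $Z$ times a sum of complete contractions of fields at times $0$ and $T$. The contractions are bounded by (8). This gives the first bound, and also $Z\neq0$ because $U$ is invertible.

If $q\ge1$, the initial state has more particles than holes. In each term, at least one of its particles is therefore contracted with a field at time $T$. This produces a matrix element of $G^+(T,0)$. ∎

### 2.4 First bounds on the masses

**Proposition 2.** *We have $M_q\ge M\ge m$ for all $q\ne0$, and $m_{\rm e}\le C$.*

The upper bound on $m_{\rm e}$ is proved in Section 4.

*Proof of the lower bounds and of Proposition 1.* Take $\varphi=0$ and define $J:L^2(\mathcal A)\to\mathcal H_{1,-1}$ by $Jg=g\otimes\Xi$. We have $a(\mathrm I_{\rm s}f_k)\Omega=\Theta a^*(f_k)\Omega$, and $\Theta$ commutes with $U$. Therefore
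$$
\langle\Xi,(U\otimes U)\Xi\rangle=\sum_{k,l}\big|\langle a^*(f_k)\Omega,Ua^*(f_l)\Omega\rangle\big|^2=w^2,
$$
which means that $\mathbb E[w^2]=J^*e^{-TH}J$. In the same way, $\mathbb E[|Z|^2]$ is the compression of $e^{-TH}$ to $L^2(\mathcal A)\otimes\Omega\otimes\Omega$. In particular
$$
\|\mathbb E[|Z|^2]\|\le1. \tag{10}
$$

For $q\ge1$, Lemma 4, (6) and (7) give
$$
e^{-2TM_q}\le C_L\|J^*e^{-TH}J\|\le C_Le^{-2TM}. \tag{11}
$$
Letting $T\to\infty$, we get $M_q\ge M$. By Lemma 3 we also have $w\le C_Le^{-mT}|Z|$. So (10) and (11) give $M\ge m$.

Let $P$ be the projection onto the lowest eigenspace in $\mathcal H_{1,-1}$. The operator
$$
J^*PJ=\lim_{T\to\infty}e^{2TM}\,\mathbb E[w^2]
$$
preserves positivity, and it is non-zero by (11) with $q=1$. Since $\Phi>0$, it follows that $\langle\Phi,J^*PJ\Phi\rangle>0$. The same argument with $|Z|$ in place of $w$ applies to $\mathcal H_{0,0}$. ∎

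## 3 Proof of Theorem 1

### 3.1 Strategy and tools of the proof

We place one electron in a shallow well that couples to the flavour density, and we estimate its energy from both sides.

The first estimate is a lower bound in terms of the *positronium* mass. We write $\bar\varphi$ for the mean of $\varphi$ over $\mathbb T$, and $\|\nabla\varphi\|$ for the $\ell^2$ norm of its gradient.

**Proposition 3.** *If $\varphi$ is real and $\|\varphi\|_\infty\le m/8$, then on $\mathcal H_{1,0}$*
$$
H+\tau(\varphi)\ \ge\ M+\bar\varphi-\frac C\alpha\|\nabla\varphi\|^2 .
$$

The second estimate says that the dressed electron can be localized at a cost much smaller than the Coulomb energy.

**Proposition 4.** *Let $0<\varepsilon<\frac12$. There is $R_0=R_0(m,\alpha_0,\varepsilon)$ with the following property. If $m_{\rm e}\le M+\kappa/4$ and $R\ge R_0$, then there exist $x_0\in\mathbb T$ and a unit vector $\Psi\in\mathcal H_{1,0}$ such that*
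$$
\langle\Psi,H\Psi\rangle\le m_{\rm e}+R^{-2+2\varepsilon},\qquad\sum_{|y-x_0|>R}|\langle\Psi,\tau(y)\Psi\rangle|\le\tfrac14 .
$$

A well of radius $R$ and depth of order $\alpha/R$ then gives $m_{\rm e}-M\ge c\alpha/R-R^{-2+2\varepsilon}$. This is positive for large $R$.

Proposition 4 is the main step. In non-relativistic models it would follow from the IMS localization formula. Here the electron has no position operator, because the sea fluctuates everywhere. There is also no spectral gap to rely on, because the photons are massless.

We use $\tau$ as a substitute for the position. In a fixed background field, the two seas contribute the same mean density, which cancels in $\tau$. We deduce that the operators $\tau(x)$, compressed to low energies, are almost orthogonal. We then apply the Cotlar–Stein lemma [St, Chapter VII] in the following form: for finitely many bounded self-adjoint operators $W_x$,
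$$
\Big\|\sum_xW_x\Big\|\le\max_x\sum_y\|W_xW_y\|^{1/2}. \tag{12}
$$

### 3.2 Proof of Proposition 3

**The vacuum in a flavour potential.** We first show that for $\|\varphi\|_\infty\le m/4$,
$$
H+\tau(\varphi)\ge-C\|\nabla\varphi\|^2\quad\text{on }\mathcal H_{0,0}. \tag{13}
$$
Fix a path, and let $Z(\lambda)=\langle\Omega,U^{\lambda\varphi}\Omega\rangle$ for $|\lambda|\le1$. It does not vanish, by Lemma 4. Duhamel's formula and Wick's theorem give
$$
\frac{d^2}{d\lambda^2}\log Z(\lambda)=2\iint_{0<s<t<T}\ \sum_{x,y}\varphi(x)\varphi(y)\,k_{t,s}(x,y)\,ds\,dt,
$$
where $k_{t,s}(x,y)=\operatorname{Tr}\big[1_xG^+(t,s)1_yG^-(s,t)\big]$ is computed with the potential $\lambda\varphi$.

We have $G^+(t,s)G^-(s,t)=0$ and $G^-(s,t)G^+(t,s)=0$. So all row sums and column sums of $k_{t,s}$ vanish, and
$$
\sum_{x,y}\varphi(x)\varphi(y)k_{t,s}(x,y)=-\frac12\sum_{x,y}(\varphi(x)-\varphi(y))^2k_{t,s}(x,y).
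$$
Note that $\sum_x(\varphi(x+z)-\varphi(x))^2\le|z|^2\|\nabla\varphi\|^2$. By (8), the sum above is thus at most $Ce^{-2\kappa(t-s)}\|\nabla\varphi\|^2$ in modulus. Integrating, we obtain
$$
|Z(1)Z(-1)|\le e^{CT\|\nabla\varphi\|^2}|Z(0)|^2 .
$$
By Lemmas 1 and 4, together with (6) and (10), the norm of $e^{-T(H+\tau(\varphi))}$ on $\mathcal H_{0,0}$ is
$$
\big\|\mathbb E[U^\varphi\Pi_0\otimes U^{-\varphi}\Pi_0]\big\|\le C_Le^{CT\|\nabla\varphi\|^2}.
$$
Letting $T\to\infty$ proves (13).

**One electron.** We write $\tau(\varphi)=(\rho_1+\rho_2)(\varphi)-2\rho_2(\varphi)$. The first term is absorbed by completing the square in the Coulomb energy, as in Gaussian domination [DLS]. Let $\nu=-\Delta\varphi/(4\pi\alpha)$, so that
$$
V\nu=\varphi-\bar\varphi,\qquad\tfrac12\langle\nu,V\nu\rangle=\frac{\|\nabla\varphi\|^2}{8\pi\alpha}.
$$
The total charge in $\mathcal H_{1,0}$ is $1$. On this sector, Lemma 1 gives
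$$
e^{-T(H+\tau(\varphi))}=e^{-T\bar\varphi+T\|\nabla\varphi\|^2/(8\pi\alpha)}\ \mathbb E\big[e^{-i\langle\nu,\theta_T\rangle}U\Pi_1\otimes U^{-2\varphi}\Pi_0\big].
$$
By Lemma 2, the average has norm at most $N(U\Pi_1)\,N(U^{-2\varphi}\Pi_0)$. The first factor equals $e^{-TM}$. The square of the second is the norm of $e^{-T(H-2\tau(\varphi))}$ on $\mathcal H_{0,0}$, which is at most $e^{CT\|\nabla\varphi\|^2}$ by (13). Since $\alpha\le\alpha_0$, the proposition follows. ∎

### 3.3 Almost orthogonality of the flavour density

**Lemma 5.** *For all $s,t\ge0$ and $x\neq y$, we have on $\mathcal H_{1,0}$*
$$
\big\|e^{-sH}\tau(x)e^{-tH}\tau(y)e^{-sH}\big\|\le C\big(e^{-2\kappa s}e^{-(2s+t)M}+e^{-\kappa|x-y|}\big).
$$

Heuristically, one electron cannot visit two distant sites in a short time. One of the two densities must then act on the sea, which costs the factor $e^{-2\kappa s}$. It is essential that this factor multiplies $e^{-(2s+t)M}$, since $M$ may be much larger than the pathwise decay rate $\kappa$.

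*Proof.* Take $\varphi=0$ and $T=2s+t$. Put $t_x=s+t$ and $t_y=s$.

**Step 1: cancellation of the sea.** For $z\in\{x,y\}$, let $n_z=U(0,t_z)n(z)U(t_z,0)$. Then $n_z=\sigma_z+{:}n_z{:}$, where the scalar $\sigma_z=\operatorname{Tr}[1_zG^-(t_z,t_z)]$ satisfies $|\sigma_z|\le C$. This scalar is the same for both flavours, so it cancels in $\tau$. With
$$
B_z=U\,{:}n_z{:}\,,\qquad B_{xy}=U\,{:}n_x{:}\;{:}n_y{:}\,,
$$
Lemma 1 gives
$$
e^{-sH}\tau(x)e^{-tH}\tau(y)e^{-sH}=\mathbb E\big[B_{xy}\otimes U-B_x\otimes B_y-B_y\otimes B_x+U\otimes B_{xy}\big]. \tag{14}
$$

Let $\delta=e^{-TM}\le1$. By (7) and Proposition 2,
$$
N(U\Pi_0)=1,\qquad N(U\Pi_q)\le\delta\quad(q\ne0). \tag{15}
$$
By Lemmas 1 and 2, $N(Un_z\Pi_q)^2$ is the norm on $\mathcal H_{q,-q}$ of
$$
e^{-(T-t_z)H}\big(n(z)\otimes(4-n(z))\big)e^{-t_zH}.
$$
It is therefore at most $16\,e^{-2TM_q}$. Since $\sigma_z$ is bounded, we get
$$
N(B_z\Pi_q)\le C\delta\quad(q\ne0). \tag{16}
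$$

**Step 2: moving the fields to the end points.** Let $f$ run over the four basis vectors at the site $z$, and put
$$
g_1=G^+(T,t_z)f,\quad g_2=G^-(t_z,T)^*f,\quad g_3=G^-(0,t_z)f,\quad g_4=G^+(t_z,0)^*f .
$$
We define linear maps on random operators by
$$
\begin{aligned}
\mathcal V_zB&=\sum_f a^*(g_1)\,B\,a(g_4),\\
\mathcal R_zB&=\sum_f\big[a^*(g_1)a(g_2)\,B-a(g_2)\,B\,a^*(g_3)+B\,a^*(g_3)a(g_4)\big],
\end{aligned}
$$
and $\mathcal N_z=\mathcal V_z+\mathcal R_z$. By (9),
$$
B_z=\mathcal N_zU,\qquad U\,{:}n_xn_y{:}=\mathcal N_x\mathcal N_yU .
$$
The fields placed on the left of $B$ anticommute with each other, and so do those placed on the right. Each term contains two fields. Hence $\mathcal V_x\mathcal N_y=\mathcal N_y\mathcal V_x$.

Since $s\le t_z\le T-s$, the bound (8) gives $|g_i(z')|\le Ce^{-\kappa(s+|z-z'|)}$ for all paths. We expand each field in the basis of sites and use the first point of Lemma 2. It follows that multiplication by one of these fields, on either side, multiplies $N$ by at most $Ce^{-\kappa s}$.

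Put $\epsilon=e^{-2\kappa s}$. For any $B$ that preserves the charge, we obtain
$$
N\big((\mathcal V_zB)\Pi_q\big)\le C\epsilon\,N(B\Pi_{q-1}),\qquad N\big((\mathcal R_zB)\Pi_q\big)\le C\epsilon\big(N(B\Pi_q)+N(B\Pi_{q+1})\big). \tag{17}
$$
Finally, every term of $B_{xy}-\mathcal N_x\mathcal N_yU$ contains a contraction between $x$ and $y$, and the number of terms is bounded. By (8), (15) and the same expansion,
$$
N\big((B_{xy}-\mathcal N_x\mathcal N_yU)\Pi_q\big)\le Ce^{-\kappa|x-y|}. \tag{18}
$$

**Step 3: the neutral flavour.** From (15), (17) and (18) we get
$$
N(B_z\Pi_0)\le C\epsilon,\qquad N(B_{xy}\Pi_0)\le C\big(\epsilon+e^{-\kappa|x-y|}\big). \tag{19}
$$

**Step 4: the charged flavour.** We claim that for all $q$,
$$
N\big((\mathcal V_xU)\Pi_q\big)\le C\delta. \tag{20}
$$
For $q\ne1$, this follows from (17) and (15), because $q-1\ne0$. For $q=1$, we write $\mathcal V_xU=B_x-\mathcal R_xU$. The first term is controlled by (16). The second involves only $U\Pi_1$ and $U\Pi_2$, and is controlled by (17) and (15). This proves the claim.

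Now decompose
$$
\mathcal N_x\mathcal N_yU=\mathcal R_x(B_y)+\mathcal N_y(\mathcal V_xU)
$$
and restrict to $\mathcal F_1$. By (17), the first term involves only $B_y\Pi_1$ and $B_y\Pi_2$. So (16) bounds its seminorm by $C\epsilon\delta$. By (17) and (20), the second term obeys the same bound. With (18), this gives
$$
N(B_{xy}\Pi_1)\le C\big(\epsilon\delta+e^{-\kappa|x-y|}\big). \tag{21}
$$

We apply the third point of Lemma 2 to each term of (14), with the first factor restricted to $\mathcal F_1$ and the second to $\mathcal F_0$. By (15), (16), (19) and (21), each term is at most $C(\epsilon\delta+e^{-\kappa|x-y|})$. ∎

### 3.4 Proof of Proposition 4

All operators in this subsection act on $\mathcal H_{1,0}$. Let $K=H-m_{\rm e}\ge0$, and let $Q$ be the spectral projection of $K$ on $[0,\kappa/4]$. Let $\bar m$ be the uniform upper bound on $m_{\rm e}$ given by Proposition 2.

**Step 1: low energies.** Put $\gamma=\kappa/(6(\bar m+\kappa))$ and $c_0=3\kappa\gamma/4$. Let $d=|x-y|\ge1$. We apply Lemma 5 with $s=\gamma d$ and $0\le t\le s$. Since $\|e^{sH}Q\|\le e^{s(m_{\rm e}+\kappa/4)}$ and $m_{\rm e}-M\le\kappa/4$, we find
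$$
\|Q\tau(x)e^{-tK}\tau(y)Q\|\le C\big(e^{-\kappa s+\kappa t/4}+e^{3s(\bar m+\kappa)-\kappa d}\big)\le Ce^{-c_0d}\qquad(0\le t\le\gamma d). \tag{22}
$$

**Step 2: an energy filter.** At the edge of the spectrum, polynomials of degree $\ell$ resolve energies of order $\ell^{-2}$. We exploit this through Chebyshev polynomials, as in the Carne–Varopoulos bound [Ca, Va].

Let $\vartheta=\arccos(e^{-K})$, which has its spectrum in $[0,\pi/2]$. Fix an even function $F\in C_c^\infty((-1,1))$ with $0\le F\le F(0)=1$. We set
$$
\ell=R^{1-\varepsilon},\qquad f=F(\ell\vartheta).
$$
Since $0$ is an eigenvalue of $K$, we have $\|f\|=1$. Since $-\log\cos r\le r^2$ for $r\in[0,1]$, we have $K\le\ell^{-2}$ on the range of $f$. In particular $f$ has finite rank, and $f=fQ$ for large $R$.

Let $p=20/\varepsilon$. Expanding in a cosine series gives
$$
f^2=\sum_{j\ge0}b_j\cos(j\vartheta),\qquad|b_j|\le C\ell^{-1}(1+j/\ell)^{-p-1}.
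$$
Here $\cos(j\vartheta)$ is the Chebyshev polynomial of degree $j$ in $e^{-K}$. The absolute values of its coefficients add up to at most $(1+\sqrt2)^j\le e^j$.

We cut the series at $k=c_0d/2$, which is smaller than $\gamma d$. The tail has norm at most $C(\ell/k)^p$. The rest is a linear combination of the operators $e^{-jK}$ with $j\le k$, whose coefficients add up to at most $Ce^k$ in absolute value. By (22),
$$
\|Q\tau(x)f^2\tau(y)Q\|\le Ce^{-c_0d/2}+C(\ell/d)^p\le C(\ell/d)^p .
$$
The self-adjoint operators $W_x=f\tau(x)f$ therefore satisfy
$$
\sum_xW_x=f^2,\qquad\|W_xW_y\|\le C\Big(\frac{\ell}{|x-y|}\Big)^p\quad(x\ne y). \tag{23}
$$

**Step 3: one of the $W_x$ is not small.** Let $\Lambda=\max_x\|W_x\|$. We use (12) and split the sum at $|x-y|=R$. By (23),
$$
1=\|f^2\|\le CR^3\Lambda+C\ell^{p/2}R^{3-p/2}=CR^3\Lambda+CR^{-7}.
$$
For large $R$ this gives $\Lambda\ge cR^{-3}$, with $c$ independent of $L$.

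**Step 4: the localized state.** Choose $x_0$ and a unit vector $\xi$ with $W_{x_0}\xi=\pm\Lambda\xi$. Then
$$
\Lambda=|\langle f\xi,\tau(x_0)f\xi\rangle|\le4\|f\xi\|^2 .
$$
Let $\Psi=f\xi/\|f\xi\|$. It lies in the range of $f$, so $\langle\Psi,H\Psi\rangle\le m_{\rm e}+R^{-2+2\varepsilon}$. Moreover
$$
|\langle\Psi,\tau(y)\Psi\rangle|=\frac{|\langle\xi,W_yW_{x_0}\xi\rangle|}{\Lambda\|f\xi\|^2}\le\frac4{\Lambda^2}\|W_yW_{x_0}\| .
$$
By (23), the sum over $|y-x_0|>R$ is at most $CR^6\ell^pR^{3-p}=CR^{-11}$. This is less than $\frac14$ for large $R$. ∎

### 3.5 End of the proof

The bounds $m_{\rm Ps}\ge2m$ and $m_{\rm e}\le C$ are part of Proposition 2.

If $m_{\rm e}>M+\kappa/4$, then $m_{\rm Ps}<2m_{\rm e}-\kappa/2$, and (4) holds for small $c$. We may thus assume that $m_{\rm e}\le M+\kappa/4$.

Define $\varepsilon$ by $(1-2\varepsilon)^{-1}=1+\eta$. For $R\ge R_0$, let $\Psi$ and $x_0$ be given by Proposition 4. Put
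$$
\chi(y)=\min\big\{1,\,(2-|y-x_0|/R)_+\big\}.
$$
Then $\|\nabla\chi\|^2\le CR$, and $\bar\chi\le\frac14$ provided $L\ge CR$. Since $\sum_y\tau(y)=1$ and $\chi=1$ on the ball of radius $R$, we have $\langle\Psi,\tau(\chi)\Psi\rangle\ge\frac34$.

We apply Proposition 3 to $\varphi=-\lambda\chi$, with $0<\lambda\le m/8$, and take the expectation in $\Psi$:
$$
m_{\rm e}+R^{-2+2\varepsilon}-\frac{3\lambda}4\ \ge\ M-\frac\lambda4-\frac{C_1}\alpha\lambda^2R .
$$
The choice $\lambda=\alpha/(4C_1R)$ is admissible for large $R$. It gives
$$
m_{\rm e}-M\ \ge\ \frac{\alpha}{16C_1R}-R^{-2+2\varepsilon}.
$$
Finally we take $R=C_2\alpha^{-1-\eta}$. For $C_2$ large enough, $R$ meets the previous requirements for all $\alpha\le\alpha_0$, and
$$
R^{-1+2\varepsilon}=C_2^{-1+2\varepsilon}\alpha\le\frac\alpha{32C_1}.
$$
Hence $m_{\rm e}-M\ge\alpha^{2+\eta}/(32C_1C_2)$ for $L\ge C\alpha^{-1-\eta}$. This proves (4).

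We turn to (5). By (7) and Proposition 2, $E(\mathbf q)$ is at least $M$ times the number of non-zero components of $\mathbf q$. If the $\mathbf q_i$ have two non-zero components in total, they are $(1,0)$ and $(0,-1)$, and (5) reduces to (4). Otherwise they have at least three, and
$$
\sum_iE(\mathbf q_i)\ge3M\ge m_{\rm Ps}+m .
$$
This gives (5) once $c\,\alpha_0^{2+\eta}\le m$. ∎

## 4 Proofs of the results on the model

### 4.1 Proof of Lemma 2

$N$ is a supremum of seminorms, so it is a seminorm. For the first point, bound $|\zeta|$ under the integral, and replace $X,Y$ by $b'X$ and $b^*Y$.

Identify $\mathcal F\otimes\mathcal F$ with the Hilbert–Schmidt operators on $\mathcal F$ through $\xi\otimes\Theta\xi'\mapsto|\xi\rangle\langle\xi'|$. Then $B\otimes\Theta B'\Theta^{-1}$ acts as $X\mapsto BXB'^*$.

Let $X,Y$ be unit vectors of $\mathcal H$. By the polar decomposition, $X=X_1X_2^*$ with $\|X_i\|_4^4=\|X\|_2^2$ at each $A$, and likewise for $Y$. Below, the $Y_i$ are evaluated at $A_T$ and the $X_i$ at $A_0$. We have
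$$
\big\langle Y,\mathbb E[B\otimes\Theta B'\Theta^{-1}]X\big\rangle=\int\operatorname{Tr}\big[(Y_1^*BX_1)(Y_2^*B'X_2)^*\big]\,d\mu .
$$
By the Cauchy–Schwarz inequality, this is at most $N(B)N(B')$ in modulus. Conjugating the test functions by $\Theta$ shows that $N(\Theta B'\Theta^{-1})=N(B')$. This proves the third point, and one inequality in the second.

The opposite inequality follows from the identity
$$
\int\|Y^*BX\|_2^2\,d\mu=\big\langle YY^*,\mathbb E[B\otimes\Theta B\Theta^{-1}]\,XX^*\big\rangle ,
$$
since $\|XX^*\|_2^2=\|X\|_4^4$. ∎

### 4.2 Proof of Lemma 3

The phases $e^{\pm i\theta_t}$ commute with $P_\pm$ and with the $1_x$. It is therefore enough to treat $v$ in place of $u$.

We use the weights of Combes and Thomas [CT]. Choose $\kappa\in(0,1]$ with $6(e^\kappa-1)+\kappa\le m/4$. For fixed $y$, let $\omega$ be the multiplication by $e^{\kappa|\cdot-y|}$, and let $\tilde h=\omega h\omega^{-1}$. Each of the six hopping terms has norm at most one, so $\|\tilde h-h\|\le6(e^\kappa-1)$. By (1),
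$$
\operatorname{Re}(\beta\tilde h)\ge\frac m2+\kappa,\qquad\|\tilde h\|\le b:=2m+9 .
$$
Let $\xi'=-\tilde h\xi$ and $g(t)=\langle\xi(t),\beta\xi(t)\rangle$. Then
$$
g'\le-(m+2\kappa)\|\xi\|^2,\qquad\text{and in particular}\quad g'\le-2\kappa|g|. \tag{24}
$$

Suppose that $\xi(T)\in\operatorname{Ran}P_+$. We have $\|\xi(r)\|\ge e^{-b|r-t|}\|\xi(t)\|$ for all $r$. Integrating (24) gives
$$
g(t)\ge\|\xi(T)\|^2+m\int_t^T\|\xi(r)\|^2dr\ge\frac m{2b}\|\xi(t)\|^2 .
$$
Using (24) again, we get $\|\xi(t)\|\le Ce^{-\kappa(t-s)}\|\xi(s)\|$ for $t\ge s$.

If instead $\xi(0)\in\operatorname{Ran}P_-$, the same argument gives $-g(t)\ge\frac m{2b}\|\xi(t)\|^2$, and the same decay backwards in time.

At each time, these two families of solutions form subspaces of dimension $2L^3$. The form $\langle\cdot,\beta\,\cdot\rangle$ is positive definite on the first and negative definite on the second. So they are complementary. If $\xi=\xi_++\xi_-$ is the corresponding decomposition of a vector, then
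$$
\frac m{2b}\big(\|\xi_+\|^2+\|\xi_-\|^2\big)\le\operatorname{Re}\langle\xi,\beta(\xi_+-\xi_-)\rangle\le\|\xi\|\big(\|\xi_+\|+\|\xi_-\|\big).
$$
The two projections are thus bounded by a constant depending only on $m$.

Since $\omega$ commutes with $P_\pm$, these two subspaces are the images under $\omega$ of those in the statement. We conclude that $\|\omega G^\pm(t,s)\omega^{-1}\|\le Ce^{-\kappa|t-s|}$, which implies (8).

For $\varphi=0$, we repeat the computation without weight and find $g'\le-2m|g|$. Let $\xi(t)=G^+(t,0)f$. Then $P_+\xi(0)=P_+f$, so $g(0)\le\|f\|^2$. Hence
$$
\|\xi(T)\|^2=g(T)\le e^{-2mT}\|f\|^2 .\qquad∎
$$

### 4.3 The upper bound in Proposition 2

Let $\Psi_0$ be a normalized ground state in $\mathcal H_{0,0}$. There are $8L^3$ fermionic modes $j$, labelled by a site $x$, a spinor index and a flavour. For each of them, $\gamma_j=a_j+a_j^*$ is unitary and self-adjoint. The vector $\gamma_j\Psi_0$ lies in the sum of two sectors whose lowest energy is $m_{\rm e}$. Therefore
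$$
m_{\rm e}\le\langle\Psi_0,(\gamma_jH\gamma_j-H)\Psi_0\rangle .
$$

The commutator of $\gamma_j$ with the Dirac term has norm at most $2(m+9)$. Conjugation by $\gamma_j$ changes the Coulomb energy by
$$
(1-2a_j^*a_j)\,\big(V(\rho_1+\rho_2)\big)(x)+\tfrac12V(x,x).
$$
Summed over all $j$, the first term equals $-2\langle\rho_1+\rho_2,V(\rho_1+\rho_2)\rangle$, which is non-positive. Averaging over $j$, we get
$$
m_{\rm e}\le2(m+9)+\tfrac12V(0,0).
$$
In three dimensions,
$$
V(0,0)=\frac{4\pi\alpha}{L^3}\sum_{k\ne0}\frac1{\sum_i(2-2\cos k_i)}\le C\alpha
$$
uniformly in $L$, where $k$ runs over the dual lattice. ∎
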